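# Nonsingular Morse–Smale Flows on 3-Manifolds with $S^2\times S^1$ Summands

Claude

*Autonomous unpublished manuscript*

**Abstract.** We characterize the closed orientable 3-manifolds that carry a nonsingular Morse–Smale flow, including the manifolds with $S^2\times S^1$ summands left open by the work of Asimov and Morgan. The condition is an inequality on the genus labels of the Lyapunov graph of an ordinary Morse function. We then compute the least $k$ for which $N\#k(S^2\times S^1)$ carries such a flow when $N$ is non-Haken, has a Heegaard splitting of large distance, or fibres with complicated monodromy. For every hyperbolic $N$ we determine this number up to a factor of two.

## 1 Introduction

This article concerns the existence of nonsingular Morse–Smale flows, or *NMS flows*. These are the flows whose chain recurrent set consists of finitely many hyperbolic periodic orbits, with transverse stable and unstable manifolds.

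Asimov [1] proved that, in dimension at least four, the Euler characteristic is the only obstruction to their existence. In dimension three, Morgan [12] proved that an irreducible closed orientable manifold carries an NMS flow exactly when it is a graph manifold. He also observed that every closed orientable 3-manifold acquires such a flow after connected sum with enough copies of $S^2\times S^1$. This leaves open the existence problem for manifolds with $S^2\times S^1$ summands, and in particular the question of how many summands are needed. See [4] for a recent account of these results.

Our tool is the Lyapunov graph of Franks [8], with edges labelled by the genera of the level surfaces as in de Rezende [5]. We follow the strategy used by de Rezende, Ledesma and Manzoli Neto [6] for Smale flows on $S^2\times S^1$. One builds each vertex from round handles attached to surfaces of arbitrary genus, and obtains the ambient manifold by closing up cycles of the graph.

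For nonsingular flows, Yu [15] showed that level surfaces of higher genus force $S^2\times S^1$ summands. On $S^2\times S^1$ itself, Yu [16] and Chen [4] classified the Lyapunov graphs of nonsingular Smale flows and of NMS flows, respectively. Here the manifold is the unknown. Level surfaces of all genera occur, so Morgan's analysis of tori no longer applies.

All manifolds are smooth, compact and oriented. Closed 3-manifolds are connected unless we say otherwise.

Let $f$ be a Morse function with distinct critical values on a closed 3-manifold $N$, together with a gradient-like vector field. Collapsing each component of each level set to a point gives the **Lyapunov graph** $L$. Its vertices are the critical points, and we direct its edges towards increasing $f$. An edge $e$ represents a connected level surface $\Sigma_e$, whose genus we denote by $g(e)$.

**Definition 1.1.** An edge $e$ is **double** if it runs from a critical point of index 1 to one of index 2, and the two-dimensional invariant manifolds of these points cut $\Sigma_e$ in circles that meet transversally in exactly two points.

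**Definition 1.2.** An **antichain** is a set of edges no two of which lie on a common directed path. The **width** of $L$ is
$$w(L)=\max_A\ \sum_{e\in A}\bigl(g(e)-1\bigr),$$
where $A$ ranges over the antichains, including the empty one, that contain no double edge. The width $w(N)$ is the least width of a Lyapunov graph of $N$.

Our main result is the following.

**Theorem 1.1.** *A closed orientable 3-manifold $M$ carries a nonsingular Morse–Smale flow if and only if*
$$M\cong N\#k(S^2\times S^1)\qquad\text{with}\qquad k\ge w(N)$$
*for some closed orientable 3-manifold $N$.*

The manifold $N$ may itself have $S^2\times S^1$ summands. Thus, if $M=N_0\#n(S^2\times S^1)$ and $N_0$ has no such summand, the condition is that $w\bigl(N_0\#j(S^2\times S^1)\bigr)\le n-j$ for some $0\le j\le n$.

Let $\mu(N)$ be the least $k\geq 0$ such that $N\#k(S^2\times S^1)$ carries an NMS flow. By Theorem 1.1, $\mu(N)\le w(N)$, and every $k\ge\mu(N)$ also works. Like the Heegaard genus, the width is defined as a minimum, and we do not give an algorithm that computes it. Nevertheless, the theorem leads to exact values of $\mu$ for large classes of manifolds.

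Call a Heegaard splitting **close** if it has essential discs on opposite sides whose boundaries are transverse and meet in at most two points.

**Theorem 1.2.** *Let $N$ be a closed orientable 3-manifold.*

1. *Suppose that $N$ is irreducible, has Heegaard genus $g\ge2$, and contains no incompressible surface of genus less than $g$. The last condition holds, for example, if $N$ is non-Haken. Then $\mu(N)=g-2$ if $N$ has a close splitting of genus $g$, and $\mu(N)=g-1$ otherwise.*
2. *If $N$ has a Heegaard splitting of genus $g\ge 2$ and Hempel distance greater than $2g$, then $\mu(N)=g-1$.*
3. *If $N$ fibres over the circle with fibre of genus $\gamma\ge2$, and the monodromy has translation distance greater than $4\gamma$ in the curve complex, then $\mu(N)=2\gamma-2$.*

*In all three cases $\mu(N)=w(N)$.*

In particular, no fixed number of summands suffices for all 3-manifolds. We know of no earlier lower bound for $\mu$ beyond Morgan's obstruction to $\mu=0$.

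For general estimates, define the *total genus* of a closed surface to be the sum of the genera of its components. Let $t(N)$ be the least $t$ such that $N$ has a Morse function with distinct critical values whose regular level sets all have total genus at most $t$. This is a variant of the thin position invariant of Scharlemann and Thompson [13], and it does not exceed the Heegaard genus.

**Theorem 1.3.** *Let $N$ be a closed orientable 3-manifold. Then*
$$\mu(N)\le\max\{t(N)-1,\,0\}.$$
*If every prime summand of $N$ is irreducible and contains no incompressible torus, in particular if $N$ is hyperbolic, then*
$$\mu(N)\ge \tfrac12\,t(N)-1 .$$

Necessity in Theorem 1.1 is a consequence of Proposition 4.1, and sufficiency is a consequence of Proposition 5.1. The lower bounds in Theorems 1.2 and 1.3 come from Proposition 6.1.

Section 2 collects the results that we quote. Section 3 relates round handles to double edges, and width to families of directed paths. Sections 4 and 5 prove the two directions of Theorem 1.1. In Section 6 we pass from a manifold to its irreducible summands, and in Section 7 we prove Theorems 1.2 and 1.3.

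## 2 Background and Definitions

### 2.1 Round Handles

A **cobordism** is a 3-manifold $P$ whose boundary components are divided into a lower part $\partial_-P$ and an upper part $\partial_+P$. Either part may be empty.

Round handles are solid tori, attached as follows.

- A **round 0-handle** is added disjointly.
- A **round 1-handle** is the orientable $I$-bundle over an annulus or a Möbius band $B$. It is attached along the part lying over $\partial B$.
- A **round 2-handle** is attached along its whole boundary.

A cobordism is **round** if it is obtained from $\partial_-P\times I$ by successively attaching round handles to the upper side. A round cobordism turned upside down is again round.

**Theorem 2.1** (Asimov [1], Morgan [12]). *A closed orientable 3-manifold carries an NMS flow if and only if it is round.*

Suppose that a closed manifold is assembled from connected cobordisms by gluing upper boundary components to lower ones. The **gluing graph** has a vertex for each cobordism and an edge for each gluing surface, directed from the cobordism below it to the one above it. If this graph has no directed cycle, the cobordisms can be added one at a time in a compatible order. If, in addition, each of them is round, then so is the closed manifold.

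### 2.2 Heegaard Splittings

Let $H$ be a closed connected surface. A **compression body** $V$ is obtained from $H\times I$ by attaching 2-handles along $H\times\{0\}$ and capping with balls all boundary spheres on that side. Its *inner boundary* is $\partial V\setminus (H\times\{1\})$. The total genus of the inner boundary is at most $g(H)$. If some essential curve of $H$ bounds a disc in $V$, then every inner boundary component has genus less than $g(H)$.

A **Heegaard splitting** of a connected cobordism $P$ without boundary spheres is a decomposition $P=V\cup_HW$ into compression bodies with inner boundaries $\partial_-P$ and $\partial_+P$.

We use Haken's lemma in the form given by Casson and Gordon [3, Section 1].

**Theorem 2.2.** *Let $P=V\cup_HW$ be a Heegaard splitting. Suppose that $P$ is reducible or has compressible boundary. Then there is a surface $D$, either an essential sphere or a compressing disc for $\partial P$, that meets $H$ in a single essential circle.*

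*Cut $P$ along $D$ and cap any boundary spheres. Then surgery of $H$ along this circle gives a Heegaard splitting of each resulting component, compatible with the inherited lower and upper boundaries.*

Incompressible surfaces are always closed and orientable, with components of positive genus. We also use two standard facts.

- Cutting a closed 3-manifold along spheres and capping them preserves its prime summands other than $S^2\times S^1$.
- If irreducible manifolds are glued along incompressible boundary components, the result is irreducible and the gluing surfaces are incompressible in it.

## 3 Saddle Blocks and Lyapunov Graphs

### 3.1 Saddle Blocks

**Definition 3.1.** A **saddle block** is a connected cobordism obtained from $\partial_-P\times I$ by attaching one round 1-handle.

These are the fattened round handles of [12]. The next lemma is classical, and its second part is the three-dimensional case of the fundamental lemma of [1]. We include a proof.

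**Lemma 3.1.** *Let $P$ be a connected cobordism.*

1. *$P$ is a saddle block if and only if it is obtained from $\partial_-P\times I$ by attaching a 1-handle and then a 2-handle whose attaching circle meets the belt circle of the 1-handle transversally in two points.*
2. *If $P$ is obtained by attaching a 1-handle and a 2-handle along disjoint subsets of $\partial_-P\times\{1\}$, then $P$ is a saddle block.*

*Proof.* (1) Cut the base $B$ of the round handle into two rectangles along two spanning arcs. The bundle over the first rectangle is a 1-handle. The bundle over the second is a 2-handle whose attaching circle runs over that 1-handle along the two arcs.

Conversely, write the 1-handle as $[0,1]\times I\times I$, attached along $\{0,1\}\times I\times I$, and write the 2-handle as $D^2\times I$. After an isotopy, the attaching annulus of the 2-handle meets the 1-handle in $[0,1]\times\partial I\times I$, with the last factors matched. The union of the two handles is then an $I$-bundle over a disc with one band attached, that is, over an annulus or a Möbius band. It is attached along the part lying over the boundary of this base.

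(2) Since $P$ is connected, the upper boundary is connected once the 1-handle has been attached. A finger move in this surface makes the attaching circle of the 2-handle meet the belt circle in two points. Now apply (1). $\square$

**Lemma 3.2.** *Let $\Sigma$ be a closed connected surface, and let $c_1,\dots,c_u$ be disjoint circles whose union does not separate it. Attach 2-handles to $\Sigma\times I$ along these circles, and then attach $u$ 1-handles to the upper boundary. The resulting cobordism is round.*

*Proof.* The surface obtained after the 2-handles is connected. We may therefore move all the feet of the 1-handles to disjoint discs in $\Sigma\times\{1\}$ that miss the attaching annuli. Now attach the handles in $u$ pairs, each with one handle of each index. The surfaces between the pairs are connected, and Lemma 3.1(2) applies to every pair. $\square$

**Lemma 3.3.** *Let $P$ be a saddle block, and let $\Sigma\subset\partial_-P$ and $\Sigma'\subset\partial_+P$ be components. Then some disc in $\Sigma\times\{1\}$ misses the round handle and lies in $\Sigma'$.*

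*Proof.* If the base of the handle is a Möbius band, then $\partial_-P$ and $\partial_+P$ are connected, and any disc missing the handle will do.

Otherwise the handle is $S^1\times I\times I$, attached along $S^1\times\partial I\times I$. Since $P$ is connected, $\Sigma\times\{1\}$ contains an annulus $S^1\times\{a\}\times I$, and $\Sigma'$ contains an annulus $S^1\times I\times\{b\}$, for some $a,b\in\partial I$. Take a disc just outside the first annulus, next to the circle $S^1\times\{a\}\times\{b\}$. $\square$

### 3.2 Width and Directed Paths

Let $L$ be a Lyapunov graph of $N$. A vertex of index 1 has exactly one outgoing edge, and a vertex of index 2 has exactly one incoming edge. Hence distinct double edges are disjoint, and contracting them creates no directed cycle.

Cut $N$ along $\Sigma_e$ for every edge $e$ that is not double. We call the resulting cobordisms the **pieces** of $L$. By Lemma 3.1, each piece is one of the following:

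- a ball around a local minimum or a local maximum;
- a connected cobordism with a single handle, of index 1 or 2;
- a saddle block.

Conversely, suppose that $N$ is assembled from cobordisms of these kinds, with no directed cycle in the gluing graph. Attaching their handles in a compatible order gives a Morse function and a gradient-like field. Its Lyapunov graph is the gluing graph with each saddle block expanded into a double edge.

**Lemma 3.4.** *We have $w(L)\le k$ if and only if there are $k$ directed paths in $L$, with repetitions allowed, such that every edge $e$ that is not double lies on at least $g(e)-1$ of them. The paths may be taken to run from local minima to local maxima.*

*Proof.* A directed path contains at most one edge of an antichain. So the existence of the paths gives $w(L)\le k$.

For the converse, write $e<e'$ when some directed path passes first through $e$ and later through $e'$. Form a partially ordered set with $\max\{g(e)-1,0\}$ mutually incomparable copies of each edge $e$ that is not double. Its largest antichain has $w(L)$ elements.

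Dilworth's theorem [7] says that a finite partially ordered set whose antichains have at most $k$ elements is a union of $k$ disjoint, possibly empty, chains. Each chain lies on a maximal directed path of $L$, and such a path runs from a local minimum to a local maximum. Different copies of an edge lie in different chains, which gives the required multiplicities. $\square$

**Lemma 3.5.** *If $w(N_i)\le p_i$ and $p_i\ge1$ for $i=1,2$, then $w(N_1\#N_2)\le p_1+p_2-1$.*

*Proof.* Take $p_i$ paths for $N_i$ as in Lemma 3.4, and select one of them, $\alpha_i$. Remove a small ball, bounded by a level sphere, around the maximum at which $\alpha_1$ ends. Do the same around the minimum at which $\alpha_2$ begins.

After adding a constant to one of the functions, we can glue them along these spheres. A small perturbation makes the critical values distinct. The new Lyapunov graph is obtained by fusing the two corresponding edges of genus zero. The paths $\alpha_1$ and $\alpha_2$ join to form one directed path, and Lemma 3.4 applies. $\square$

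## 4 Necessary Conditions for the Existence of an NMS Flow

Let $M$ carry an NMS flow, and take a round handle decomposition given by Theorem 2.1. Enlarge each handle by collars of the boundary components to which it is attached. This cuts $M$ into solid tori and saddle blocks. The gluing graph $\Gamma$ is connected and has no directed cycle.

Round handles preserve the Euler characteristic of the boundary. Thus every vertex $v$ of $\Gamma$ satisfies the Poincaré–Hopf condition
$$\sum_{e\text{ entering }v}\bigl(g(e)-1\bigr)=\sum_{e\text{ leaving }v}\bigl(g(e)-1\bigr).\tag{1}$$

Let $s$ be the number of *sphere edges*, that is, edges of genus zero. Let $\Gamma_1,\dots,\Gamma_m$ be the components left when they are deleted. Cutting $M$ along the corresponding spheres and capping gives closed manifolds $N_1,\dots,N_m$, and
$$M\cong N_1\#\cdots\#N_m\ \#\ (s-m+1)(S^2\times S^1).\tag{2}$$
Let $p_i$ be the number of sphere edges whose initial vertex lies in $\Gamma_i$. Then $\sum p_i=s$.

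**Proposition 4.1.** *We have $w(N_i)\le p_i$ for every $i$. If $s>0$, then every $p_i$ is positive.*

*Proof.* We build an auxiliary directed graph. Replace each edge $e$ of $\Gamma_i$ by $g(e)-1\ge0$ parallel copies, and add two vertices $a$ and $b$. For each sphere edge leaving a vertex $v\in\Gamma_i$, add an edge from $a$ to $v$. For each sphere edge entering $v\in\Gamma_i$, add an edge from $v$ to $b$.

A sphere edge contributes $-1$ to its side of (1). Moving these terms to the opposite sides shows that every vertex other than $a$ and $b$ has equal indegree and outdegree. The auxiliary graph has no directed cycle. Its edges therefore split into exactly $p_i$ directed paths from $a$ to $b$.

It follows that exactly $p_i$ sphere edges end in $\Gamma_i$. If $s>0$, the connectedness of $\Gamma$ implies that $\Gamma_i$ contains an endpoint of some sphere edge. Hence $p_i\ge1$.

It also follows that $\Gamma_i$ has $p_i$ directed paths, some possibly reduced to a vertex, such that each edge $e$ lies on exactly $g(e)-1$ of them.

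Now split each solid torus of $N_i$ into two handles, of indices $0,1$ or $2,3$. Regard each capping ball as a 0-handle or a 3-handle. As in Section 3.2, we obtain a Lyapunov graph $L_i$ of $N_i$ in which each saddle block gives a double edge. Every other edge of genus at least two is an edge of $\Gamma_i$. A directed path in $\Gamma_i$ determines one in $L_i$, by passing along the double edges. Lemma 3.4 gives $w(L_i)\le p_i$. $\square$

**Proof of necessity in Theorem 1.1.** Put $N=N_1\#\cdots\#N_m$ and $k=s-m+1$. If $s=0$, then $m=1$ and $w(N)=0=k$. If $s>0$, Proposition 4.1 and Lemma 3.5 give
$$w(N)\le\sum_i p_i-(m-1)=k.$$
In both cases (2) is the required decomposition. $\square$

## 5 Sufficient Conditions for the Existence of an NMS Flow

Fix a Lyapunov graph $L$ of $N$ with $w(L)\le k$. Choose $k$ paths from local minima to local maxima as in Lemma 3.4, and let $n(e)$ be the number of them that contain $e$. For an edge that is not double, put
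$$u(e)=n(e)+1-g(e)\ \ge 0 .$$
We will raise the genus of $\Sigma_e$ to $n(e)+1$. This makes condition (1) hold at every piece except those at the extrema. The discrepancy at the extrema will be removed by adding boundary spheres.

### 5.1 Raising the Genus of the Level Surfaces

Take a small ball that meets $\Sigma_e$ in an equatorial disc. Replace the disc by a standard once-punctured torus, which divides the ball into two solid tori. On each side of $\Sigma_e$, the adjacent piece changes by boundary connected sum with a solid torus.

Do this $u(e)$ times for every edge $e$ that is not double. We obtain a new decomposition of the same manifold $N$, with the same gluing graph. Denote by $\widehat P$ the cobordism that replaces a piece $P$.

Let $u_-(P)$ and $u_+(P)$ be the sums of $u(e)$ over the edges entering and leaving $P$. The lower boundary of $\widehat P$ is $\partial_-P$ with $u_-(P)$ discs replaced by once-punctured tori. Read from the bottom upwards, $\widehat P$ is built by attaching:

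- (a) one 2-handle along a nonseparating circle in each of these punctured tori;
- (b) the handles of $P$;
- (c) $u(e)$ 1-handles on each upper boundary component $\Sigma_e$.

We call the handles in (a) **spare**.

The diffeomorphism type of the cobordism $\widehat P$ does not depend on the positions of the discs within their boundary components. To prove that $\widehat P$ is round, we may therefore choose these positions freely, and independently for different pieces. We always place the discs away from the attaching regions of the handles in (b). The spare handles can then be attached either before or after those handles.

### 5.2 Construction of the Round Cobordisms

Suppose that $P$ is a ball around a local minimum, with outgoing edge $e$. Let $P^*$ be $\widehat P$ with $n(e)$ open balls removed from its interior, the new spheres being counted in the *upper* boundary.

For a local maximum with incoming edge $e$, remove $n(e)$ balls in the same way, but count the new spheres in the *lower* boundary. For every other piece, let $P^*=\widehat P$.

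**Proposition 5.1.** *Every cobordism $P^*$ is round.*

*Proof.* **Case 1: $P$ is a ball.** Turning the piece upside down if necessary, assume that it contains a minimum. Then $\widehat P$ is a handlebody of genus $n(e)+1$.

Attaching a 2-handle along an inessential circle has the same effect as removing an interior ball. So $P^*$ is obtained from a solid torus by performing the following operation $n(e)$ times: on the boundary component of positive genus, attach a 1-handle and, disjointly, a 2-handle along an inessential circle. By Lemma 3.1(2), each operation amounts to attaching a round 1-handle.

**Case 2: $P$ has a single handle, of index 1 or 2.** By symmetry, assume that the index is 1. Let $e'$ be the outgoing edge, and let $e$ range over the one or two incoming edges. Then
$$n(e')=\sum_e n(e),\qquad g(e')-1=1+\sum_e\bigl(g(e)-1\bigr).$$
Hence $u_-(P)=u_+(P)+1$, so there is at least one spare handle.

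Attach the 1-handle of $P$ together with one spare handle. This gives a connected cobordism, which is a saddle block by Lemma 3.1(2). Its upper boundary is connected. It contains the attaching circles of the remaining $u_+(P)$ spare handles, and their union does not separate it. By Lemma 3.2, these handles and those in (c) form a round cobordism.

**Case 3: $P$ is a saddle block.** As many paths enter $P$ as leave it, and $\chi(\partial_-P)=\chi(\partial_+P)$. Therefore $u_-(P)=u_+(P)$. Choose a bijection between the spare handles and the handles in (c).

Suppose that a spare handle on the lower component $\Sigma$ is matched with a 1-handle on the upper component $\Sigma'$. Place its punctured torus inside a disc given by Lemma 3.3 for the pair $\Sigma,\Sigma'$.

Now attach the round handle of $P$ first. The component of the resulting upper boundary that corresponds to an outgoing edge $e$ contains exactly $u(e)$ of the punctured tori. What remains to be attached to this component is $u(e)$ spare handles, followed by $u(e)$ 1-handles. Lemma 3.2 applies to each component. $\square$

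**Proof of sufficiency in Theorem 1.1.** Each of the $k$ paths begins at one minimum and ends at one maximum. So the union of the cobordisms $P^*$ is $N$ with $2k$ open balls removed. Of its boundary spheres, $k$ are upper boundary components of pieces at minima, and $k$ are lower boundary components of pieces at maxima.

Glue the first $k$ spheres to the other $k$ by orientation-reversing diffeomorphisms. The result is $N\#k(S^2\times S^1)$.

The gluing graph gains $k$ edges. Each runs from a vertex with no incoming edge to a vertex with no outgoing edge, so no directed cycle appears. By Proposition 5.1, the manifold is round. By Theorem 2.1, it carries an NMS flow. $\square$

## 6 Incompressible Surfaces and Irreducible Summands

The manifold $N$ supplied by Theorem 1.1 may be reducible, and its level surfaces may be compressible. To obtain lower bounds we remove both features. The argument is an adaptation of thin position [3, 13] to a complexity that takes double edges into account.

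Define the **cost** of a Heegaard splitting with surface $H$ by
$$c(H)=\begin{cases}\max\{g(H)-2,\,0\}&\text{if the splitting is close,}\\[2pt] \max\{g(H)-1,\,0\}&\text{otherwise.}\end{cases}$$
For a closed surface $F$, let $\|F\|$ be the sum of $g-1$ over its components of positive genus. Compressing $F$ does not increase $\|F\|$.

**Definition 6.1.** Let $X$ be a closed 3-manifold, possibly disconnected. A **$k$-splitting** of $X$ is a decomposition into connected cobordisms $P_1,\dots,P_r$ without boundary spheres, each with a Heegaard splitting $P_i=V_i\cup_{H_i}W_i$, subject to two conditions.

1. Every gluing surface is an upper boundary component of some $P_a$ and a lower boundary component of some $P_b$, with $a<b$.
2. If $F_i$ denotes the union of the gluing surfaces with $a<i<b$, then
$$c(H_i)+\|F_i\|\le k\qquad\text{for every }i.\tag{3}$$

**Lemma 6.1.** *Every gluing surface of a $k$-splitting has genus at most $k+1$.*

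*Proof.* By (3), $g(H_i)\le k+2$. If equality holds, the splitting is close, so both compression bodies contain essential discs. Their inner boundary components then have genus less than $g(H_i)$. $\square$

**Lemma 6.2.** *If $w(N')\le k$, then some manifold obtained from $N'$ by cutting along spheres and capping has a $k$-splitting.*

*Proof.* Take a Lyapunov graph of $N'$ of width at most $k$, and order its pieces compatibly with the edges. Cut along all the spheres between pieces and cap them. Call the resulting pieces $P_i$.

For each $i$, the edges that run from the first $i$ pieces to later ones form an antichain without double edges. The same is true after the sphere edges are discarded. Applying this to $i-1$ and to $i$ gives
$$\|\partial_-P_i\|+\|F_i\|\le k,\qquad \|\partial_+P_i\|+\|F_i\|\le k.$$
It is therefore enough to find Heegaard splittings with
$$c(H_i)\le\max\{\|\partial_-P_i\|,\ \|\partial_+P_i\|\}.$$

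A ball has become $S^3$, and we take a splitting of genus zero. For a piece with a single 1-handle, take $H_i$ parallel to the original upper boundary. For a piece with a single 2-handle, take $H_i$ parallel to the original lower boundary.

For a saddle block, let $H_i$ be the level surface of its double edge. If one of the two circles of Definition 1.1 is inessential in $H_i$, then some boundary component of the block has the same genus as $H_i$, and the inequality holds. If both circles are essential, the splitting is close. In that case $g(H_i)-2$ is the sum of $g(e)-1$ over the edges entering the block, and this sum is at most $\|\partial_-P_i\|$. $\square$

**Proposition 6.1.** *Suppose that $M$ carries an NMS flow and has at most $k$ prime summands equal to $S^2\times S^1$. Then every irreducible prime summand $N\not\cong S^3$ of $M$ has a $k$-splitting whose gluing surfaces are incompressible.*

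*In particular, $N$ has Heegaard genus at most $k+2$ or contains an incompressible surface of genus at most $k+1$.*

*Proof.* By Theorem 1.1, $M\cong N'\#k'(S^2\times S^1)$ with $w(N')\le k'\le k$. By uniqueness of the prime decomposition, $N$ is a summand of $N'$. Lemma 6.2 therefore gives a $k$-splitting of a closed manifold $X$ that has $N$ as a summand of one of its components.

Among all such $X$ and all their $k$-splittings, choose one that minimizes $\sum_i g(H_i)^2$. We claim that every $P_i$ is irreducible and has incompressible boundary.

Suppose that this fails for some $P_i$, and let $D\subset P_i$ be given by Theorem 2.2. We modify the decomposition as follows.

- If $D$ is a sphere, cut $X$ along $D$ and cap.
- If $D$ is a disc, let $\Sigma$ be the gluing surface containing $\partial D$, and let $P_j$ be the piece on the other side of $\Sigma$. Transfer a neighbourhood of $D$ from $P_i$ to $P_j$. This compresses $\Sigma$. If a sphere results, cut $X$ along it and cap.

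In both cases $N$ is still a summand of a component.

In the disc case, a 2-handle is attached to the inner boundary of one compression body of $P_j$, and any resulting sphere is capped. So $H_j$ is still a Heegaard surface. Its essential discs survive, and hence $c(H_j)$ does not increase.

The piece $P_i$ is replaced by one or two pieces, which we put consecutively at position $i$. At every other position, (3) still holds, because the gluing surfaces have at most been compressed. It remains to check (3) at the new pieces. Write $g=g(H_i)$.

If there is one new piece, its Heegaard surface has genus $g-1$. Its cost is at most $\max\{g-2,0\}\le c(H_i)$, as required.

Suppose that there are two new pieces $P'$ and $P''$, in this order. Their Heegaard surfaces $H'$ and $H''$ have genera $g',g''\ge1$ with $g'+g''=g$. The surface that appears in (3) is $F_i\cup\partial_-P''$ at $P'$, and $F_i\cup\partial_+P'$ at $P''$. Since $\partial_-P''$ has total genus at most $g''$, we have
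$$c(H')+\|\partial_-P''\|\le(g'-1)+(g''-1)=g-2\le c(H_i).$$
In the same way, $c(H'')+\|\partial_+P'\|\le c(H_i)$.

We have obtained a $k$-splitting with a smaller value of $\sum g(H_i)^2$. This contradiction proves the claim.

It follows that every component of $X$ is irreducible and that the gluing surfaces are incompressible. The component having $N$ as a summand is therefore $N$ itself. Discarding the other components preserves (3).

The last assertion follows from (3) when there is a single piece, and from Lemma 6.1 otherwise. $\square$

## 7 The Least Number of Summands

### 7.1 Exact Values

**Proof of Theorem 1.2(1).** A Heegaard splitting of genus $g$ gives a Lyapunov graph that is a single directed path, with all labels at most $g$. Hence $\mu(N)\le w(N)\le g-1$.

Suppose that a splitting $V\cup_HW$ of genus $g$ is close, with essential discs $D\subset V$ and $E\subset W$. They cannot meet in exactly one point, since the splitting would then be stabilized. If they are disjoint, a finger move makes them meet in two points. By Lemma 3.1, the 1-handle with cocore $D$ and the 2-handle with core $E$ form a saddle block.

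Below this block lies $V$ cut along $D$. This is either one handlebody of genus $g-1$, or two handlebodies of positive genera adding up to $g$. In both cases the sum of the numbers (genus $-\,1$) is $g-2$. The same holds above the block.

Give each of these handlebodies its standard Morse function, whose graph is a path. An antichain that avoids the double edge of the block lies entirely below it or entirely above it. It contains at most one edge from each handlebody. Thus $w(N)\le g-2$.

For the lower bound, apply Proposition 6.1 with $k=\mu(N)$. If there is a gluing surface, its genus is at least $g$ by hypothesis and at most $k+1$ by Lemma 6.1. So $k\ge g-1$.

Otherwise $N$ has a Heegaard splitting of cost at most $k$. Every splitting of $N$ has cost at least $g-1$, except for close splittings of genus $g$, which have cost $g-2$. $\square$

For part (2), recall that the *Hempel distance* $d(H)$ of a splitting is the least distance in the curve complex of $H$ between boundaries of essential discs on opposite sides [10]. We quote two results on closed orientable 3-manifolds.

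- If the manifold is irreducible and contains an incompressible surface of genus $h$, then $d(H)\le2h$ (Hartshorn [9]).
- If $H'$ is a Heegaard surface with $d(H)>2g(H')$, then $H'$ is isotopic to $H$ or to a stabilization of $H$ (Scharlemann and Tomova [14]).

**Proof of Theorem 1.2(2).** Let $H$ be the given splitting. Since $d(H)>0$, Theorem 2.2 shows that $N$ is irreducible. By the two quoted results, $N$ contains no incompressible surface of genus at most $g$, its Heegaard genus is $g$, and $H$ is its only splitting of that genus.

Two essential curves that meet in at most two points cannot fill a closed surface of genus at least two. So a close splitting of genus $g$ has distance at most 2, and $H$ is not close. Part (1) now applies. $\square$

**Remark 7.1.** Splittings of arbitrarily large distance exist in every genus $g\ge2$ [10]. By [10] and geometrization, the resulting manifolds are hyperbolic. Thus every positive integer is the value of $\mu$ on some hyperbolic manifold.

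For part (3), the *translation distance* $d(\psi)$ of the monodromy $\psi$ is the least distance by which it moves a vertex of the curve complex. We quote two results of Bachman and Schleimer [2, Section 3].

- A connected incompressible surface $G$ that is not isotopic to a fibre satisfies $d(\psi)\le\max\{1,-\chi(G)\}$.
- If $d(\psi)>4\gamma$, then the bundle has Heegaard genus $2\gamma+1$.

**Proof of Theorem 1.2(3).** Let $T$ be the fibre, and let $A\subset T$ be a nonseparating annulus. The product $(T\setminus\operatorname{int}A)\times I$ is a handlebody of genus $2\gamma-1$. Attaching the round 1-handle $A\times I$ gives $T\times I$, with both boundary components on top.

The manifold $N$ is the union of this cobordism and an upside-down copy of it. The resulting Lyapunov graph consists, in order, of:

- a path with labels at most $2\gamma-1$;
- a double edge;
- two parallel edges of genus $\gamma$;
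- a double edge;
- a path with labels at most $2\gamma-1$.

Hence $\mu(N)\le w(N)\le2\gamma-2$.

Suppose that $k=\mu(N)\le2\gamma-3$. The bundle is irreducible, so we may take the $k$-splitting of Proposition 6.1. Every $H_i$ has genus at most $2\gamma-1$. Since $N$ has Heegaard genus $2\gamma+1$, there is more than one piece.

The gluing surfaces have genus at most $2\gamma-2$, so they are all isotopic to fibres. The boundary of $P_1$ is nonempty and consists of upper components. A single fibre does not bound, so there are at least two of them. Therefore $g(H_1)\ge2\gamma$, a contradiction. $\square$

### 7.2 Estimates by the Total Genus

**Proposition 7.1.** *Every closed orientable 3-manifold satisfies $w(N)\le\max\{t(N)-1,0\}$.*

*Proof.* Consider ways of building $N$ by a sequence of *steps*. A step is either a single handle or a *pair*. A pair consists of a 1-handle and a 2-handle, attached along disjoint subsets of one boundary component, that together turn this component into a connected surface.

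We require every surface between steps to have total genus at most $t(N)$. Such sequences exist, by the definition of $t(N)$. Call a sequence *shortest* if it has the fewest possible steps.

A single 1-handle is *joining* if its feet lie on different boundary components. A single 2-handle is *splitting* if its attaching circle separates its boundary component.

We claim that no shortest sequence has a joining step. Suppose otherwise, and choose a shortest sequence in which the first joining step $h$ occurs as early as possible. Let $\sigma$ be the preceding step, and let $\Sigma$ be the surface before $\sigma$.

If $\sigma$ is a 0-handle carrying a foot of $h$, the two steps cancel. This gives a shorter sequence, which is impossible. In every other case we can isotope the feet of $h$ into $\Sigma$, away from the attaching region of $\sigma$. There are two possibilities.

- *The feet lie on different components of $\Sigma$.* Then we attach $h$ before $\sigma$. The only new intermediate surface has the same total genus as $\Sigma$. A joining step now occurs earlier, contrary to our choice.
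- *The feet lie on the same component of $\Sigma$.* Then $\sigma$ disconnects this component, so it is a splitting 2-handle, and $h$ reconnects the two parts. Together they form a pair, which again gives a shorter sequence.

This proves the claim. Turning a sequence upside down takes pairs to pairs and exchanges joining and splitting steps. So a shortest sequence has no splitting step either.

Since $N$ is connected and there is no joining step, there is only one 0-handle. Since there is no splitting step, every intermediate surface is connected. By Lemma 3.1(2), each pair gives a saddle block. We obtain a Lyapunov graph that is a single path, in which every edge that is not double has genus at most $t(N)$. $\square$

**Remark 7.2.** When the splitting circle in the second possibility is inessential, the pair adds an $S^2\times S^1$ summand to a collar of the surface. This is the block produced by the special round handle of [6].

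**Proof of Theorem 1.3.** The upper bound follows from Proposition 7.1 and Theorem 1.1.

For the lower bound, put $k=\mu(N)$. We may assume that $N\not\cong S^3$. Let $N_0$ be a prime summand of $N$. The manifold $N\#k(S^2\times S^1)$ has exactly $k$ summands equal to $S^2\times S^1$. So Proposition 6.1 gives a $k$-splitting of $N_0$ with incompressible gluing surfaces. By hypothesis, each of these has genus at least two. Hence the total genus of $F_i$ is at most $2\|F_i\|$.

Build $N_0$ by attaching the standard handles of $V_1,W_1,V_2,W_2,\dots$ in this order. While $P_i$ is being built, the total genus of the boundary is at most
$$g(H_i)+2\|F_i\|\ \le\ c(H_i)+2+2\|F_i\|\ \le\ 2k+2 .$$
Thus $t(N_0)\le2k+2$.

Finally, $t(N_1\#N_2)\le\max\{t(N_1),t(N_2)\}$, as one sees by forming the connected sum at the absolute maximum of one function and the absolute minimum of the other. Therefore $t(N)\le2k+2$. $\square$

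The last inequality for connected sums, together with the upper bound in Theorem 1.3, shows that one summand can serve for arbitrarily many hyperbolic factors.

**Corollary 7.1.** *If $N$ is a connected sum of any number of manifolds of Heegaard genus at most two, then $N\#(S^2\times S^1)$ carries an NMS flow.*

In the other direction, there is a geometric obstruction.

**Corollary 7.2.** *If $N$ is a closed orientable hyperbolic 3-manifold with Cheeger constant $h(N)$, then*
$$\mu(N)\ \ge\ \frac{h(N)\operatorname{Vol}(N)}{16\pi}-1 .$$

*Proof.* Lackenby [11, Section 4] proves that $h(N)\operatorname{Vol}(N)\le4\pi c_+(N)$. Here $c_+(N)+1$ is the largest complexity of a level surface in a thin decomposition in the sense of [13], where a component of genus $g\ge1$ has complexity $2g-1$. Hence $c_+(N)\le2t(N)$, and $t(N)\le2\mu(N)+2$ by Theorem 1.3. $\square$
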